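\documentclass[reqno]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}{Question}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Connected graphs have antimagic orientations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that the $m$ edges of a graph are oriented and labelled bijectively with $1,\dots,m$. The oriented sum at a vertex is the total of the labels entering it minus the total of the labels leaving it. An orientation is called antimagic if some labelling makes all the oriented sums distinct. Hefetz, M\"utze and Schwartz conjectured in 2010 that every connected graph has an antimagic orientation. Shan proved this for graphs with minimum degree at least $33$; we prove the conjecture for all connected graphs.
\end{abstract}

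\section{Introduction}\label{sec_intro}
Graphs in this paper are finite and simple, apart from one auxiliary multigraph. For integers $a$ and $b$, we write $[a,b]$ for the set of integers from $a$ to $b$. Let $G=(V,E)$ be a graph with $m$ edges. Given an orientation of $G$ and a labelling $f:E\to\mathbb N$, the \emph{oriented sum} at a vertex $v$ is
\[
 s(v)=\sum_{e\text{ enters }v}f(e)-\sum_{e\text{ leaves }v}f(e).
\]
The orientation is \emph{antimagic} if there is a bijection $f:E\to[1,m]$ for which no two vertices have the same oriented sum.

Hefetz, M\"utze and Schwartz \cite{HMS} introduced this notion as a directed version of the antimagic labellings of Hartsfield and Ringel \cite{HaRi}, and conjectured that every connected graph has an antimagic orientation. The conjecture is known for regular graphs \cite{HMS,LSWYZ,SoHa,Yang}, for biregular bipartite graphs \cite{ShYu1}, for graphs of maximum degree at least $|V|-3$ \cite{YCO}, and for graphs with large independence number \cite{SYZ}. Al-Taweel \cite{AlT} recently added the graphs with a dominating clique. For trees there are partial results, including those of Gao and Shan \cite{GaSh} on lobsters and of Shan and Yu \cite{ShYu2} on forests in which the vertices of degree other than $2$ are independent. The closest results to ours are due to Shan \cite{Shan}, who found antimagic orientations of all bipartite graphs with no vertex of degree $0$ or $2$, and of all graphs with minimum degree at least $33$.

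Our main theorem settles the conjecture, which is its case $t=0$.
\begin{theorem}\label{thm_main}
Let $G=(V,E)$ be a connected graph with $m$ edges, and let $t\ge0$ be an integer. Then there are an orientation of $G$ and a bijection $f:E\to[t+1,t+m]$ for which all the oriented sums are distinct.
\end{theorem}

Our proof has some resemblance to the strategy by which Eccles \cite{Ecc} labelled undirected graphs of large average degree. He sets aside a sparse spanning structure, and labels the other edges so that the partial sums take a controlled form and divide the vertices into classes which cannot conflict. The vertices within each class are then distinguished on the sparse structure alone. (A forerunner of this idea appears in Cranston \cite{Cra}, and Deng and Yu \cite{DeYu} have developed it to handle undirected graphs of minimum degree $7$.) In \cite{Ecc} the control is by congruences, and it uses many spare edges at each vertex. We have no spare edges in general; we obtain control from cancellation along trails, and we separate the classes by sign and size. Our sparse structure is a union of paths and even cycles, each of whose edges stands for a whole trail of $G$.

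Several of our ingredients are known. Consecutive labels along Euler trails were used in \cite{HMS,LSWYZ,SYZ,YCO}, and separation by sign in \cite{AlT,Shan,SYZ}. Shan \cite{Shan} also made two families of trails cancel each other on one side of a cut. Here we make them cancel to within $1$ at every vertex, and then order the trails so that the remaining errors do no harm.

Section \ref{sec_lemmas} contains two simple lemmas on trails and colourings. In Section \ref{sec_reduction} we reduce Theorem \ref{thm_main} to a lemma about graphs satisfying a parity condition. In Section \ref{sec_partition} we partition the edges of such a graph into trails, and in Section \ref{sec_label} we use the partition to orient and label it. Section \ref{sec_further} lists some questions which remain.

\section{Preliminary Lemmas}\label{sec_lemmas}
In Subsection \ref{subsec_trails} we record the effect of labelling a trail consecutively; this will be used in Section \ref{sec_label}. In Subsection \ref{subsec_colour} we find the edge-colouring from which Section \ref{sec_partition} starts. We call a vertex \emph{odd} or \emph{even} according to the parity of its degree in $G$.

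\subsection{Labelling a trail}\label{subsec_trails}
A \emph{trail} of length $\ell\ge1$ is a walk $v_0v_1\dots v_\ell$ with no repeated edge. If $v_0\ne v_\ell$, the trail is \emph{open}, its \emph{ends} are $v_0$ and $v_\ell$, and it makes a \emph{pass} at each of $v_1,\dots,v_{\ell-1}$. If $v_0=v_\ell$, it is \emph{closed}, has no ends, and makes a pass at each of $v_1,\dots,v_\ell$. Passes are counted with multiplicity.

Let $[a,b]$ have size $\ell$, and let $\sigma\in\{1,-1\}$. To \emph{label the trail from $v_0$ with $[a,b]$ and sign $\sigma$}, we direct each edge from $v_{i-1}$ to $v_i$. We give these edges the labels $b,b-1,\dots,a$ in turn if $\sigma=1$, and the labels $a,a+1,\dots,b$ if $\sigma=-1$.

\begin{lemma}\label{lem_trail}
A trail labelled in this way contributes $\sigma$ to the oriented sum at a vertex for each pass it makes there. Its only other contributions are the following.
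\begin{enumerate}
\item An open trail contributes $-b$ at $v_0$ and $a$ at $v_\ell$ if $\sigma=1$, and contributes $-a$ at $v_0$ and $b$ at $v_\ell$ if $\sigma=-1$.
\item A closed trail contributes a further $-\sigma\ell$ at $v_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $0<i<\ell$, the label entering $v_i$ minus the next label is $\sigma$. This leaves the first edge at $v_0$ and the last edge at $v_\ell$, which contribute as in the first statement. For a closed trail these two contributions add up to $-\sigma(b-a)=\sigma-\sigma\ell$.
\end{proof}

\subsection{A balanced colouring}\label{subsec_colour}
The next lemma is a variant of the well known alternate colouring of an Euler tour; compare \cite[Lemma 2]{Ecc}.

\begin{lemma}\label{lem_colour}
Let $G$ be a connected graph on at least two vertices which has an odd vertex or has even order. Then the edges of $G$ can be coloured with $1$ and $-1$ so that at every vertex the numbers of edges of the two colours differ by at most $2$, and at every even vertex both numbers are odd.
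\end{lemma}
\begin{proof}
If there are odd vertices, join them all to a new vertex, and take an Euler tour starting at that vertex. Otherwise take an Euler tour of $G$. For each vertex whose degree in $G$ is divisible by $4$, select one of its passes. Colour the edges along the tour, changing colour at each pass which is not selected.

In the first case we require nothing at the starting vertex. In the second case we must check that the number of changes is even. If $n_i$ vertices have degree congruent to $i$ modulo $4$, this number is $|E|-n_0\equiv n_2+n_0=|V|\pmod 2$, as required.

At an odd vertex, the numbers of edges of $G$ of the two colours now differ by $1$. At a vertex of degree $d\equiv2\pmod4$ both are $d/2$, and at a vertex of degree $d\equiv0\pmod4$ they are $d/2+1$ and $d/2-1$.
\end{proof}

\section{Reduction to a problem with a parity condition}\label{sec_reduction}
Call a connected graph on at least two vertices \emph{admissible} if it is a tree, or if it has an even vertex and satisfies the hypothesis of Lemma \ref{lem_colour}. In this section we deduce Theorem \ref{thm_main} from the following stronger statement about admissible graphs, whose proof occupies Sections \ref{sec_partition} and \ref{sec_label}.

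\begin{lemma}\label{lem_suffices}
Let $G=(V,E)$ be an admissible graph with $m$ edges, and let $t\ge0$ be an integer. Then there are an orientation of $G$, a bijection $f:E\to[t+1,t+m]$ and a function $\eps:V\to\{1,-1\}$ such that, writing $h(v)=\eps(v)s(v)$,
\begin{enumerate}
\item\label{con_distinct} the sums $s(v)$ are distinct, and $h(v)\ge0$ for all $v$,
\item\label{con_gap} every even vertex $x$ has $h(x)\ge t+1$, and has $h(x)\ge h(y)+t+1$ for each odd vertex $y$ with $\eps(y)=\eps(x)$,
\item\label{con_two} if $G$ has even order and exactly two odd vertices, then $\eps$ differs on these two vertices.
\end{enumerate}
\end{lemma}
We call $\eps(v)$ the \emph{side} of $v$, and $h(v)$ the \emph{value} of $v$.

\subsection{Proof of Theorem \ref{thm_main} from Lemma \ref{lem_suffices}}
We may assume that $G$ has at least two vertices and is not admissible. Then $G$ is not a tree, and either all its vertices are odd, or all are even and $|V|$ is odd.

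Suppose all the vertices are odd, and let $uv$ be an edge on a cycle. Then $G-uv$ is admissible, and $u$ and $v$ are its only even vertices. Apply Lemma \ref{lem_suffices} to $G-uv$ with $t+1$ in place of $t$, so that the labels $[t+2,t+m]$ are used. We may assume $s(u)<s(v)$. Direct $uv$ from $u$ to $v$ and label it $t+1$. This moves the sums at $u$ and $v$ further apart, and changes their values by $t+1$. By Condition \ref{con_gap}, each of these two values is still positive and still exceeds the values of all the odd vertices on its side. So all the sums are distinct.

Now suppose all the vertices are even and $|V|$ is odd. Take any edge $yz$, and replace it by an edge $yz'$, where $z'$ is a new vertex. Since $G$ has no bridge, the resulting graph $G'$ is connected. It is admissible, has even order, and has $z$ and $z'$ as its only odd vertices. Apply Lemma \ref{lem_suffices} to $G'$. By Conditions \ref{con_distinct} and \ref{con_two}, the sums at $z$ and $z'$ are $a$ and $b$ in some order, with $a\le0\le b$. By Condition \ref{con_gap}, no other sum lies in $[a,b]$. Identifying $z'$ with $z$ gives an orientation and labelling of $G$ in which $z$ has sum $a+b\in[a,b]$ and the other sums are unchanged. Again all the sums are distinct. \qed

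\section{A partition of an admissible graph into trails}\label{sec_partition}
In this section we find the sparse structure on which the labelling will be done. Suppose that $E$ is partitioned into trails, and that each trail $R$ has a \emph{colour} $c(R)$ and a \emph{sign} $\sigma(R)$, both in $\{1,-1\}$. We call the open trails \emph{links}. A link is \emph{short} if it has length $1$, and \emph{long} otherwise. The \emph{drift} of a vertex $v$ is
\[
 w(v)=\sum_R\sigma(R)\cdot(\text{the number of passes of $R$ at $v$}).
\]
We call the partition a \emph{decomposition} if
\begin{itemize}
\item each odd vertex is an end of exactly one link,
\item each even vertex is an end of exactly two links, one of each colour, and
\item $|w(v)|\le1$ for all $v$.
\end{itemize}
The \emph{skeleton} of a decomposition is the multigraph $H$ on $V$ which has one edge for each link, joining its ends. The colours give a proper edge-colouring of $H$, so its components are paths and even cycles. By a \emph{path of $H$} we always mean a whole component. The ends of these paths are precisely the odd vertices.

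A vertex $v$ is \emph{tame} if $w(v)=0$ or if $v$ is an end of a long link with sign $w(v)$. We shall see in Lemma \ref{lem_plan} that the drift of a tame vertex can be ignored. The aim of this section is the following lemma.

\begin{lemma}\label{lem_partition}
Every admissible graph $G$ has a decomposition such that:
\begin{enumerate}[(P1)]
\item if $v$ is not tame, then $w(v)=1$ when $v$ is even, and $w(v)=-c(L)$ when $v$ is odd and $L$ is the link ending at $v$,
\item the closed trails are vertex-disjoint, and each vertex on a closed trail $C$ is odd and is the end of a link of colour $-\sigma(C)$,
\item at least one of the following holds:
\begin{enumerate}[(a)]
\item $G$ has an even vertex, and every path of $H$ contains a long link;
\item every path of $H$ with at most two links has a tame end, and at most one path of $H$ with a single link has an end which is not tame.
\end{enumerate}
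\end{enumerate}
\end{lemma}

We shall treat trees directly. For the next three lemmas, let $G$ be an admissible graph which is not a tree. Call a decomposition \emph{plain} if the sign of every trail equals its colour.

A plain decomposition exists. Indeed, colour the edges by Lemma \ref{lem_colour}. By Euler's theorem, each colour class can be partitioned into trails so that each vertex of odd degree in that class is an end exactly once, and no other vertex is an end. A vertex with $d_1$ and $d_{-1}$ edges of the two colours then has drift $\lfloor d_1/2\rfloor-\lfloor d_{-1}/2\rfloor\in\{-1,0,1\}$.

Call a path of $H$ \emph{bare} if all its links are short. A plain decomposition is \emph{optimal} if it has as few short links as possible, subject to this as few bare paths as possible, and subject to both as few closed trails as possible.

\begin{lemma}\label{lem_closed}
In an optimal decomposition, no closed trail shares a vertex with another trail of the same colour. In particular, (P2) holds.
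\end{lemma}
\begin{proof}
Otherwise we can splice the closed trail into the other trail at a common vertex. This preserves the skeleton and the drifts, shortens no link, and reduces the number of closed trails, a contradiction.

So a vertex on a closed trail of colour $c$ is not an end of a link of colour $c$. It is therefore odd, and is an end of a link of colour $-c$. By the first statement it lies on no other closed trail of either colour.
\end{proof}

The next two lemmas move short links around the graph, much as in proofs of Kotzig's theorem \cite{Kot} on partitions into paths of length $2$. Suppose that in a plain decomposition $xx'$ is a short link, and $R$ is a link of the same colour with a pass at $x$. Cut $R$ at this pass into trails $R_1$ and $R_2$, joining $x$ to the ends $p_1$ and $p_2$ of $R$; we may choose which piece is $R_1$. An \emph{exchange} replaces the links $xx'$ and $R$ by $R_1$ and $R_2+xx'$, keeping their colour. The vertices $x,x',p_1,p_2$ are distinct, as no vertex is an end of two links of one colour. Every vertex keeps its numbers of ends and passes of each colour, so the result is again a plain decomposition.

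If $R$ has length at least $3$, we can take $R_1$ to be long, and then the exchange reduces the number of short links. If $R$ has length $2$, that number is unchanged, and the new short link $xp_1$ joins $x$ to whichever end of $R$ we wish.

\begin{lemma}\label{lem_short}
Let $uv$ be a short link of colour $c$ in an optimal decomposition, and let $K$ be the component containing $uv$ of the subgraph of $G$ formed by the edges of colour $c$. Then $K$ is a tree. If we root $K$ at the edge $uv$, every other trail in $K$ is a link of length $2$ joining two children of its middle vertex.
\end{lemma}
\begin{proof}
Start with $K'=uv$. Whenever a link of colour $c$ and length $2$ is not yet in $K'$ and has its middle vertex in $K'$, add it to $K'$. Every vertex of $K'$ is already an end of a link of colour $c$ in $K'$, so both ends of the added link are new vertices. Thus the final $K'$ is a tree of the form described.

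Suppose $K'\ne K$. Then some edge of colour $c$ outside $K'$ meets a vertex $x$ of $K'$, and the trail $R$ containing it has a pass at $x$. By Lemma \ref{lem_closed}, $R$ is a link, and it has length at least $3$ because it was not added. By successive exchanges with the links of length $2$ leading from the root to $x$, we can move the short link until it has $x$ as an end. This does not affect $R$. An exchange with $R$ now reduces the number of short links, a contradiction.
\end{proof}

\begin{lemma}\label{lem_bare}
An optimal decomposition has no bare path.
\end{lemma}
\begin{proof}
Suppose $T_0$ is a bare path. Call a path of $H$ \emph{almost bare} if one of its links has length $2$ and the rest are short, so that its links make just one pass in total. Build a subgraph $F$ of $G$ by starting with $T_0$, and repeatedly adding the edges of an unused almost bare path whose pass is at a vertex of $F$. At each stage $V(F)$ is the union of the vertex sets, in $H$, of the components used so far. So each step adds a path of $G$ which meets $F$ in exactly one vertex, and the final $F$ is a tree.

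Since $G$ is connected and is not a tree, some edge outside $F$ meets a vertex $x$ of $F$. The links ending at $x$ lie in $F$, so the trail $R$ containing this edge has a pass at $x$. By construction, $R$ does not belong to a bare or almost bare path.

We now move the bare path to $x$. Let $T$ be a bare path containing a vertex $y$, and let $T'$ be an almost bare path whose pass is at $y$. Short links make no passes, so we may interchange the two colours (and signs) on $T$. We may therefore assume that $T$ has a link $yy'$ with the same colour as the long link of $T'$. Exchanging these two links turns $T$ and $T'$ into an almost bare path and a bare path, and we can make the bare one contain any chosen vertex of $T'$. The decomposition remains optimal, and no other component of $H$ changes. Repeating this along the sequence of almost bare paths leading from $T_0$ to $x$, we reach an optimal decomposition in which $x$ lies on a bare path $T$. The trail $R$, and its component of $H$ if it is a link, are unchanged. As before, we may assume that $T$ has a link $xx'$ with the colour of $R$.

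By Lemmas \ref{lem_closed} and \ref{lem_short}, $R$ is a link of length $2$. Its component $C$ in $H$ is thus either a cycle, or a path containing a second long link. If $C$ is a cycle, exchanging $xx'$ and $R$ merges $T$ and $C$ into one path, which is not bare. If $C$ is a path, perform the exchange with $p_1$ in a part of $C-R$ which contains a long link. One of the two resulting paths contains this link, and the other contains the long link $R_2+xx'$. In both cases we keep the number of short links and reduce the number of bare paths, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem_partition}]
First suppose that $G$ is not a tree, and take an optimal decomposition. By Lemmas \ref{lem_closed} and \ref{lem_bare} it satisfies (P2) and (P3a). We shall obtain (P1) by changing the signs of some links of length $2$, leaving all colours as they are. In this part of the proof, $w$ denotes the drift before the changes.

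For each short link $uv$, of colour $c$ say, work down the tree $K$ of Lemma \ref{lem_short} from its root, marking vertices as follows. Mark $x\in\{u,v\}$ if $w(x)=c$, unless $x$ is even and $c=1$. Mark any other vertex $x$ of $K$ if $w(x)=c$ and the link of $K$ ending at $x$ has had its sign changed. A marked vertex $x$ has a pass of colour $c$, since $w(x)=c$. On marking $x$, change the sign of one link of $K$ whose middle vertex is $x$.

The trees of one colour are disjoint, and a vertex $x$ can be marked only in a tree of colour $w(x)$. So each vertex is marked at most once. Its new drift is $-w(x)$ if it is marked, and $w(x)$ otherwise. To check (P1), consider a vertex $x$ with $w(x)=c\ne0$.
\begin{itemize}
\item If no link of colour $c$ ends at $x$, then $x$ is odd and unmarked, and its link has colour $-c$, as required.
\item If a long link of colour $c$ ends at $x$, then $x$ is marked exactly when the sign of this link is changed. So $x$ is still tame.
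\item If a short link of colour $c$ ends at $x$, then the new drift is $-c$ if $x$ is odd and $1$ if $x$ is even, as required.
\end{itemize}

Now suppose that $G$ is a tree, and root it at a leaf $r$. Make the edge at $r$ a short link. At each vertex $v\ne r$, pair up the edges from $v$ to its children to form links of length $2$. If $v$ is even then one edge is left over, and we make it a short link. Each $v\ne r$ is an end of the link containing the edge to its parent, which we call its \emph{upper link}, and each even vertex is an end of one further link. Every component of $H$ is a path: it consists of a link which is long or is the edge at $r$, continued downwards from its even ends by short links. Colour the links of each path alternately.

Give the short links arbitrary signs, and choose the signs of the links passing through each vertex $v$, working down from $r$. If their number is even, make $w(v)=0$. If it is odd, we can make $w(v)$ equal to either $1$ or $-1$. We choose the sign of the upper link of $v$ if that link is long, and the drift prescribed in (P1) otherwise. Then (P1) holds, and (P2) is vacuous. Moreover $r$ and all ends of long links are tame, which gives (P3b).
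\end{proof}

\section{Orienting and labelling an admissible graph}\label{sec_label}
In this section we prove Lemma \ref{lem_suffices}. Throughout, we fix:
\begin{itemize}
\item an admissible graph $G=(V,E)$ with $m$ edges, and an integer $t\ge0$,
\item a decomposition of $G$ as in Lemma \ref{lem_partition}, with skeleton $H$,
\item one vertex on each closed trail, called its \emph{base}.
\end{itemize}
The \emph{block} of a link $L$ consists of the edges of $L$ and of any closed trails based at its ends. By (P2) the bases are distinct odd vertices, so the blocks partition $E$. An odd vertex is \emph{loose} if it is not tame and the block of its link contains no closed trail.

A \emph{plan} consists of a linear order on the links, and a side $\eps(v)\in\{1,-1\}$ for each vertex, such that the two ends of each link are on opposite sides. Given a plan, we cut $[t+1,t+m]$ from left to right into intervals $I(L)$, one for each link in order, where $I(L)$ has the size of the block of $L$. Our first lemma shows that a plan almost determines the values $h(v)=\eps(v)s(v)$.

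\begin{lemma}\label{lem_plan}
For every plan there are an orientation of $G$ and a bijection $f:E\to[t+1,t+m]$ with the following properties.
\begin{enumerate}
\item If $v$ is an odd end of $L$ and is not loose, then $h(v)\in I(L)$. The position of $h(v)$ within $I(L)$ depends on the plan only through $\eps(v)$.
\item If $v$ is a loose end of $L$, then $h(v)=\max I(L)+1$ if $\eps(v)=w(v)$, and $h(v)=\min I(L)-1$ otherwise.
\item If $v$ is even and is an end of $L$ and $L'$, then $h(v)=i+i'+\eps(v)\delta$ for some $i\in I(L)$, $i'\in I(L')$ and $\delta\in\{0,1\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider a link $L$, and put $\tau=-c(L)$. By (P2), any closed trail in its block has sign $\tau$. Let $p$ and $q$ be the ends of $L$ on sides $\tau$ and $-\tau$. Let $\lambda$ and $\mu$ be the lengths of the closed trails based at $p$ and $q$, taking the length to be $0$ if there is no such trail. Write $I(L)=[a-\lambda,b+\mu]$. Label $L$ from its end on side $-1$, with $[a,b]$ and sign $\sigma(L)$. Label the closed trails from $p$ and $q$, with sign $\tau$ and the intervals $[a-\lambda,a-1]$ and $[b+1,b+\mu]$ respectively.

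Do this for every link. By Lemma \ref{lem_trail}, the value $h(v)$ is the total of the following terms:
\begin{itemize}
\item $\eps(v)w(v)$;
\item for each link $L$ ending at $v$, the label $a$ if $\eps(v)=\sigma(L)$, and the label $b$ otherwise;
\item if $v$ is a base, a correction of $-\lambda$ when $v=p$, and of $\mu$ when $v=q$.
\end{itemize}
If $L$ is long and $\sigma(L)=w(v)$, the first term and the term from $L$ add up to $a+1$ or $b-1$, which lies in $[a,b]$. So the third statement holds with $\delta=0$ for tame vertices. By (P1), it holds with $\delta=1$ for the other even vertices.

For a tame odd vertex, the first two terms likewise add up to an element of $[a,b]$. If $v$ is odd and not tame, then $a=b$ or $\sigma(L)=-w(v)$. So these two terms add up to $b+1$ if $\eps(v)=w(v)$, and to $a-1$ otherwise. This proves the first two statements when $\lambda=\mu=0$.

Finally, suppose $\lambda+\mu\ge1$. By (P1), an odd end of $L$ which is not tame has drift $\tau$. Hence $h(p)\in[a-\lambda,b+1-\lambda]$ if $p$ is odd, and $h(q)\in[a-1+\mu,b+\mu]$ if $q$ is odd. Both intervals lie in $I(L)$. In all cases, changing the order of the links translates the value of an odd end of $L$ together with $I(L)$.
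\end{proof}

It remains to choose the plan. We call the two sides $P$ and $Q$; Lemma \ref{lem_units} will decide which is $1$ and which is $-1$. A loose vertex has \emph{type} $P$ or $Q$ according to its drift. By Lemma \ref{lem_plan}, its value \emph{steps right} out of the interval of its link if we place it on the side of its type, and \emph{steps left} otherwise. The value of any other odd vertex \emph{stays} in the interval of its link. Two vertices \emph{clash} if they have the same side and the same value.

A path of $H$ with $k$ links is called a \emph{unit} if $k=1$, an \emph{odd path} if $k\ge3$ is odd, and an \emph{even path} if $k$ is even. Since the colours alternate along a path, (P1) gives the following rule.
\begin{equation}\label{eq_types}
\text{If both ends are loose, they have the same type if and only if $k$ is odd.}
\end{equation}
We write $U_0$ for the set of units with no loose end.

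We shall assemble the order from \emph{lists}, by which we mean sequences of links whose ends have been given sides. When the links of a list are placed consecutively they occupy an interval, whose elements we call the \emph{positions} of the list. The \emph{values of the list} are the values of the odd ends of its links. They move with the list, wherever it is placed. A position is \emph{unused} if it is not one of these values. Table \ref{tab_strategy} shows how the work is divided.

\begin{table}[ht]
\centering
\begin{tabular}{c|l|l}
Lemma & Links & Aim\\
\hline
\ref{lem_units} & Units with a loose end & One list $W$ with no clash\\
\ref{lem_odd} & Alternate links of an odd path & A list containing its own values\\
\ref{lem_even} & Links of even paths & Two lists $A$, $B$ with no clash\\
\ref{lem_odd_vertices} & All links & No two odd vertices clash\\
\ref{lem_even_vertices} & All links & No even vertex is in a clash\\
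\end{tabular}
\caption{Steps in the choice of a plan}
\label{tab_strategy}
\end{table}

\begin{lemma}\label{lem_units}
We can choose $P$, and arrange the units not in $U_0$ in a (possibly empty) list $W$, so that no two of their ends clash, at most one value of $W$ lies to the left of $W$, and one of the following holds:
\begin{enumerate}
\item no value of $W$ lies to the right of $W$;
\item exactly one value of $W$ lies to the right of $W$, it is on side $P$, the last position of $W$ is unused, and (P3a) holds.
\end{enumerate}
\end{lemma}
In the second case we say that $W$ \emph{overflows}.
\begin{proof}
Once $P$ is chosen, \eqref{eq_types} divides these units into sets $U_P$, $U_Q$, $U_{PP}$ and $U_{QQ}$, where the subscript lists the types of the loose ends. Note that if all these units are long, two ends which both step cannot clash. Indeed, a step right lands in the first position of the next interval, and a step left lands in the last position of the previous one.

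Suppose some unit has two loose ends, and choose $P$ so that $U_{PP}\ne\emptyset$. Then (P3b) fails, so (P3a) holds and all units are long. Put the loose ends in $U_P$ on side $Q$, and those in $U_Q$ on side $P$. List the four sets in the order of the columns below, which show how their ends behave.
\[
\begin{array}{c|cccc}
 & U_{QQ} & U_P & U_{PP} & U_Q\\
\hline
\text{side }P & \text{left} & \text{stays} & \text{right} & \text{left}\\
\text{side }Q & \text{right} & \text{left} & \text{left} & \text{stays}
\end{array}
\]
As $U_{PP}\ne\emptyset$, no value on side $P$ steps into the interval of a unit in $U_P$, and no value on side $Q$ steps into the interval of a unit in $U_Q$. So there is no clash. If $U_Q\ne\emptyset$, the first alternative holds. Otherwise $W$ ends with a long unit from $U_{PP}$, and the second holds.

Now suppose no unit has two loose ends. If every unit is in $U_0$, choose $P$ arbitrarily. Otherwise choose $P$ so that $U_Q\ne\emptyset$, put all the loose ends of units on side $P$, and list $U_P$ followed by $U_Q$. On side $Q$ every value stays, and on side $P$ every value steps. By (P3), either $W$ has just one unit or all its units are long, so there is no clash. The last loose end steps left, so the first alternative holds.

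In both cases only one end of the first unit can step left.
\end{proof}

From now on $P$ and $W$ are fixed. For an odd path with links $e_1,\dots,e_k$ in order, we call $e_1,e_3,\dots,e_k$ its \emph{low list}, and we call $e_2,e_4,\dots,e_{k-1}$ its \emph{high list}. Its two ends are on opposite sides. We refer to the end on $e_1$ as the \emph{first end} and to the other as the \emph{last end}, and we use the same terms for even paths.

\begin{lemma}\label{lem_odd}
An odd path can be numbered and given sides so that both values of its low list are positions of that list. Unless both ends are loose of type $Q$, we can also ensure that the value on side $P$ is not the first position.
\end{lemma}
\begin{proof}
If there is a loose end, make it the first end and put it on the side of its type, so that it steps right. By \eqref{eq_types}, the last end then stays or steps left. If there is no loose end, put the first end on side $Q$. In both cases the first statement holds. Unless both ends are loose of type $Q$, the end on side $P$ is either a first end which steps right or a last end which stays, and this gives the second statement.
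\end{proof}

Next consider an even path with links $e_1,\dots,e_k$. We put both its ends on side $Q$. By \eqref{eq_types}, we can number the links so that the first end stays or steps left, and the last end stays or steps right. The common end of $e_1$ and $e_2$ is called the \emph{pivot} of the path; it is on side $P$. If the last end is not loose, the \emph{low list} of the path is $e_2,e_4,\dots,e_k$ and its \emph{high list} is $e_3,e_5,\dots,e_{k-1}$. If the last end is loose, we reverse both lists. The link $e_1$ belongs to neither list. Note that if $k\ge4$, the one value of the low list is a position of that list, and is not its first position.

\begin{lemma}\label{lem_even}
The even paths can be numbered in this way and ordered so that the following holds. Let $A$ be the list of their links $e_1$, and let $B$ be the concatenation of their low lists, both taken in this order. Then the values of $A$ are distinct, and the values of $B$ are distinct.
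\end{lemma}
\begin{proof}
A path with two links and no loose end may be numbered in either direction. If one of its ends has a value which is not the last position of the interval of its link, make this the first end, and call the path \emph{early}. Otherwise call the path \emph{late}, and let $e_2$ be a long link if it has one. Now order the even paths by the following classes.
\begin{enumerate}
\item $k=2$, and only the first end is loose.
\item Early paths.
\item $k=2$, and both ends are loose.
\item $k\ge4$, and the first end is loose.
\item $k\ge4$, and the first end is not loose.
\item Late paths.
\item $k=2$, and only the last end is loose.
\end{enumerate}

In $A$, the only steps are to the left, and they come from classes 1, 3 and 4. In each of classes 1 to 4, the value of the first end is not the last position of $I(e_1)$. So no step lands on another value.

In $B$, a value leaves its own low list only in classes 3 and 7, and then it lands in the first position of the next low list, if there is one. In classes 3, 4, 5 and 7, the value of the last end is not the first position of the low list. A path of class 6 can receive such a step only from class 3. But if class 3 is non-empty then (P3b) fails, so every late path has $e_2$ long. The value of its last end is then the last position of $I(e_2)$, which is not the first. So again no step lands on another value.
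\end{proof}

We turn to the cycles of $H$. Each is even, so we can give its vertices alternate sides. If its links are $g_1,\dots,g_k$ in cyclic order, we list them in the usual zigzag order $g_1,g_k,g_2,g_{k-1},\dots,g_{k/2},g_{k/2+1}$. Let $Z$ be the concatenation of these lists over all the cycles.

We can now define the plan. Below, $O$ is the concatenation of the low lists of the odd paths, and $U_0$ is given any order and sides. We write $M$ for the concatenation of the high lists of all odd and even paths, taken in the order in which their low lists appear. There are four cases.

\medskip\noindent
\emph{Case 1: there is an even path.} Arrange the odd paths by Lemma \ref{lem_odd}, and start with the order
\[
 A,\ U_0,\ O,\ B,\ M,\ Z.
\]
If $W$ overflows, or if no value of $A$ steps, put $W$ at the very beginning. Otherwise insert $W$ immediately after the last link of $A$ whose odd end steps left.

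\medskip\noindent
\emph{Case 2: there is no even path, and either $W$ does not overflow or some odd path does not have two loose ends of type $Q$.} Arrange the odd paths by Lemma \ref{lem_odd}, and use the order
\[
 W,\ O,\ U_0,\ M,\ Z.
\]
If $W$ overflows, begin $O$ with a path satisfying the second statement of Lemma \ref{lem_odd}.

\medskip\noindent
\emph{Case 3: there is no even path, $W$ overflows, there is an odd path, and every odd path has two loose ends of type $Q$.} Here we do not use Lemma \ref{lem_odd}. Put the first end of each odd path on side $P$, where it steps left. The last end is then on side $Q$, and steps right. Take the order
\[
 W,\ O,\ M,\ Z,
\]
and insert $U_0$ immediately after the first link of $O$.

\medskip\noindent
\emph{Case 4: every path of $H$ is a unit, and $W$ overflows.} By Lemma \ref{lem_units}, (P3a) holds. So $G$ has an even vertex, and $Z$ is non-empty. Take the order $W,Z$, and insert $U_0$ immediately after the first link of $Z$.

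\medskip
Orient and label $G$ by applying Lemma \ref{lem_plan} to this plan.

\begin{lemma}\label{lem_odd_vertices}
No two odd vertices clash.
\end{lemma}
\begin{proof}
There is no clash within $W$, $A$, $B$ or $U_0$, and in Cases 1 and 2 there is none within $O$. We check the remaining possibilities. Observe that no link of $M$ or $Z$ has an odd end.

In Case 1, the values of $U_0$ and $O$ remain inside these lists. No value of $A$ steps right, and no value of $B$ steps left. So we need only compare $W$ with the lists around it. If $W$ overflows, the value leaving it to the right is on side $P$, and lands in $A$, whose values are all on side $Q$. A value leaving $A$ to the left lands in the last position of $W$, which is unused. If $W$ does not overflow, then by the choice of its place no value steps into it, and its insertion separates no stepping value of $A$ from the interval it lands in. A value leaving $W$ to the left lands either at $t$, or in the interval of a link of $A$ whose own value has stepped left. No other value lies there.

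In Case 2, the only value to pass from one list into another is the one leaving $W$ when it overflows. This is on side $P$ and lands in the first position of $O$, which holds no other value on that side.

In Case 3, no value steps into $U_0$, since the odd end of the link before it steps left and no value of the link after it steps left. Each value of $O$ on side $P$ lands in the last position of $W$, which is unused, or in the interval of the last link of the preceding low list. The value leaving $W$ to the right lands in the interval of the first link of $O$. These positions are distinct. Each value of $O$ on side $Q$ lands in the first position of the next low list or of $M$, and is the only value on side $Q$ there.

In Case 4, the value leaving $W$ to the right lands in the interval of the first link of $Z$, which holds no other value of an odd vertex.
\end{proof}

For an even vertex $x$, let $I_x$ and $J_x$ be the intervals of the two links ending at $x$, with $I_x$ to the left of $J_x$.

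\begin{lemma}\label{lem_even_vertices}
No two even vertices clash. Moreover, if $x$ is even and $y$ is an odd vertex on the same side, then $h(x)\ge h(y)+t+1$.
\end{lemma}
\begin{proof}
We first arrange the even vertices in a sequence along which neither $I_x$ nor $J_x$ ever moves to the left. Begin with the pivots, in the order of their paths. For these, $I_x$ belongs to $A$ and $J_x$ belongs to $B$.

Next take the other even vertices on paths of $H$. Each has $I_x$ in the low list of its path and $J_x$ in the high list. We take the paths in the order of their low lists, and traverse each path in the direction in which its two lists run. This continues the sequence, since all low lists come after $A$ and all high lists come after $B$.

Finally take the cycles in order. Their links come after all links of odd and even paths. If the links of one cycle are renumbered $1,\dots,k$ in zigzag order, its vertices correspond to the pairs
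\[
 (1,2),\ (1,3),\ (2,4),\ (3,5),\ \dots,\ (k-2,k),\ (k-1,k),
\]
which are non-decreasing in both coordinates. (For $k=2$, both vertices correspond to $(1,2)$.)

Let $x$ precede $x'$ in this sequence, and suppose they are on the same side. Then no link joins them, so $I_{x'}$ is strictly to the right of $I_x$, and $J_{x'}$ is strictly to the right of $J_x$. By the third statement of Lemma \ref{lem_plan}, $h(x')-h(x)\ge2-1>0$.

Now let $x$ be even, and let $y$ be odd and on the same side. The interval of the link ending at $y$ lies to the left of $J_x$. Indeed, if $x$ is a pivot then $y$ is on side $P$, so it is an end of a unit or an odd path, and its link precedes $B$. If $x$ is not a pivot, then $J_x$ comes after all links with an odd end. Hence
\[
 h(y)\le\min J_x\qquad\text{and}\qquad h(x)\ge\min I_x+\min J_x-1.
\]
If $\min I_x\ge t+2$, we are done. Otherwise $I_x$ is the very first interval, and it is enough to show that $h(y)<\min J_x$. The first link has an even end, so it is not in $W$, and we are in Case 1 or in Case 2 with $W$ empty. In Case 1 the first link is in $A$, so $x$ is a pivot, and no value of an odd vertex on side $P$ enters $B$. In Case 2 all values of odd vertices lie in $O$ or $U_0$, both of which precede $J_x$.
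\end{proof}

\begin{proof}[Proof of Lemma \ref{lem_suffices}]
An even vertex $x$ has $h(x)\ge(t+1)+(t+2)-1\ge t+1$, and together with Lemma \ref{lem_even_vertices} this gives Condition \ref{con_gap}. An odd vertex has value at least $t$, with equality only if it steps left from the first link. By Lemma \ref{lem_units} at most one vertex does so, as a link which is not a unit has at most one odd end. Thus all values are non-negative and at most one is zero, so vertices on opposite sides have different oriented sums. Vertices on the same side have different sums by Lemmas \ref{lem_odd_vertices} and \ref{lem_even_vertices}. This gives Condition \ref{con_distinct}.

Finally, if $G$ has exactly two odd vertices, they are the ends of the only path of $H$. All cycles of $H$ are even, so if $|V|$ is even then this path has an even number of vertices. Its ends are then on opposite sides, which is Condition \ref{con_two}.
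\end{proof}

By Section \ref{sec_reduction}, this completes the proof of Theorem \ref{thm_main}.

\section{Further Work}\label{sec_further}
Our proof depends on choosing the direction of every trail, so it says nothing about a prescribed orientation. In particular, it leaves open the question of Hefetz, M\"utze and Schwartz \cite{HMS} of whether every orientation of a connected graph on at least four vertices is antimagic.

Connectivity was used in Lemma \ref{lem_colour}, in Section \ref{sec_reduction}, and in obtaining (P3). For regular graphs of positive degree it is known to be unnecessary \cite{HMS,LSWYZ,SoHa,Yang}, and the only obstruction we know of in general is a pair of isolated vertices.
\begin{question}
Does every graph with at most one isolated vertex have an antimagic orientation?
\end{question}

We also used the fact that the labels are consecutive, since this is what makes the passes at a vertex cancel. By analogy with the label-antimagic graphs of \cite{Ecc}, one may ask whether the conclusion needs it.
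\begin{question}
Let $G$ be a connected graph, and let $S$ be a set of $|E(G)|$ positive integers. Can $G$ always be oriented and labelled bijectively with $S$ so that the oriented sums are distinct?
\end{question}

\end{document}
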